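# A short proof of the dimension-free bound for maximal Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucharski, Wróbel and Zienkiewicz proved that a vector of maximal Riesz transforms of odd order $k$ is controlled in $L^p(\mathbb R^d)$ by the corresponding vector of Riesz transforms, with a constant independent of $d$. We give a short proof from textbook facts. The operator that turns a Riesz transform into its truncation is written as a product of three operators: a directional Hilbert transform, the projection onto spherical harmonics of degree $k$ in the direction variable, and an average of truncated directional Hilbert transforms. Multiplying their norms proves the theorem and improves its dependence on $p$. A short supplement covers even orders.

## 1. The theorem and its history

Let $\mathcal H_k$ be the space of harmonic polynomials on $\mathbb R^d$ that are homogeneous of degree $k\ge1$. For $P\in\mathcal H_k$, $1<p<\infty$ and $f\in L^p(\mathbb R^d)$, put

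$$
R_P^tf(x)=\frac{\Gamma(\frac{d+k}2)}{\pi^{d/2}\Gamma(\frac k2)}\int_{|y|>t}\frac{P(y)}{|y|^{d+k}}f(x-y)\,dy,
$$

$$
R_Pf=\lim_{t\to0}R_P^tf,\qquad R_P^*f=\sup_{t>0}|R_P^tf|,\qquad p^*=\max\Big(p,\frac1{p-1}\Big).
$$

**Theorem.** *For each $k\ge1$ there is a constant $C_k$ such that, for all $d\ge1$, $1<p<\infty$, $\mathcal P\subset\mathcal H_k$ and $f\in L^p(\mathbb R^d)$,*

$$
\Big\|\Big(\sum_{P\in\mathcal P}|R_P^*f|^2\Big)^{1/2}\Big\|_p\le C_k\,(p^*)^{2+k/2}\,\Big\|\Big(\sum_{P\in\mathcal P}|R_Pf|^2\Big)^{1/2}\Big\|_p .
$$

For infinite $\mathcal P$, each side is the supremum of its values over finite subfamilies. We may therefore take $\mathcal P$ finite.

### Previous results

For a single $P$, with a constant depending on $d$, the inequality is due to Mateu, Orobitg, Pérez and Verdera [MV, MOPV, MOV]. For $k=1$, dimension-free scalar bounds were obtained in [KW] for $p=2$ and in [LMZ] for $p\ge2$. Another proof for $k=1$ is in [CLSY]. Two approaches to higher orders are known.

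**Kucharski, Wróbel and Zienkiewicz** [KWZ1, Theorems 1.1 and 1.2] proved the theorem for odd $k\le d$. Their exponent is $3+k/2$ in general and $2+k/2$ for a single $P$. Their proof uses:

- a factorization $R_P^t=M^tR_P$, obtained from a kernel construction in [MOPV];
- an averaging procedure over $SO(d)$;
- the dimension-free theorem of Duoandikoetxea and Rubio de Francia [DR] for higher order Riesz transforms;
- the method of rotations, combined with a moment inequality for spherical harmonics, several duality arguments and Khintchine's inequality.

In [KWZ2] they treated all $k$, with exponent $5/2+k/2$, by extending the operators to $\mathbb C^d$ and restricting back.

**Kucharski and Kwaśnicki** [KK] gave a shorter proof for all $k$, which also allows $\ell^q$ in place of $\ell^2$. It starts from the hypergeometric formula for the kernel of $M^t$ found in [KKW]. Analytic continuation, a positivity property and integration by parts reduce the problem to derivatives of spherical means [K]. These are bounded using Stein's maximal theorem for generalized spherical means and a new vector-valued version of that theorem. Low dimensions need a separate argument. Their theorem states no rate in $p$.

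### What is new

The main contribution is the proof in Section 3. It gives both theorems of [KWZ1], with their rates in $p$, in a single argument. It rests on two observations.

1. Summing over a whole orthonormal basis of $\mathcal H_k$ gives an exact formula for $M^t$, namely (1) below. The kernel and the symbol of $M^t$ never have to be computed, and no averaging over $SO(d)$ is needed.
2. When the method of rotations is applied to *both* factors in (1), the sum over the basis becomes the orthogonal projection onto $\mathcal H_k$. The supremum in $t$ then passes directly under an integral. This removes the linearization of the supremum, Khintchine's inequality and the appeal to the theorem of [DR].

In contrast with [KK], we use no Bessel or hypergeometric functions, no spherical maximal theorem, and no separate maximal estimate in low dimensions. The exponent $2+k/2$ improves the vector-valued exponents of [KWZ1, KWZ2]; we do not claim that it is optimal. For even $k$, Section 4 replaces the passage to $\mathbb C^d$ by an average over real two-dimensional planes.

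The idea of combining the factorization with rotations and a moment inequality comes from [KWZ1], which builds on [DR]. The case $k=1$ of (1) also appears in [KWZ1]. The view of Riesz transforms as projections of directional Hilbert transforms goes back to [DR] and Pisier [P].

## 2. Notation and textbook facts

Let $\sigma$ be the uniform probability measure on the unit sphere $S\subset\mathbb R^d$. We may assume that $N=\dim\mathcal H_k\ge1$. Fix a real orthonormal basis $Y_1,\dots,Y_N$ of $\mathcal H_k\subset L^2(\sigma)$. The orthogonal projection onto $\mathcal H_k$ is

$$
\Pi F=\sum_{n=1}^NY_n\int_SY_nF\,d\sigma .
$$

For a finite vector of functions $g=(g_j)$, we write $|g|$ for its pointwise Euclidean norm and $\|g\|_p$ for the $L^p$ norm of $|g|$. **All operators, including maximal ones, act on vectors componentwise.** Since $R_P^tf(x)$ is continuous in $t$, we restrict truncation parameters to rational values. Null sets then cause no difficulty.

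We use three classical facts.

**(A)** The operators $R_P^t$ and $R_P$ are bounded on $L^p$, and $R_P^tf\to R_Pf$ in $L^p$ as $t\to0$. The Fourier symbol of $R_P$ is $(-i)^kP(\xi')$, where $\xi'=\xi/|\xi|$ [S, Chapters II and III]. We need no quantitative bound on these operators.

**(B)** On $S$ we have $\sum_nY_n^2=N$. Moreover, if $e\in S$ and $\phi\in C[-1,1]$, there is a number $\lambda$ such that

$$
\int_SP(\omega)\phi(\omega\cdot e)\,d\sigma(\omega)=\lambda P(e)\qquad\text{for all }P\in\mathcal H_k .
$$

These are the addition formula and the Funk–Hecke formula [DX, §1.2]. Both are trivial for $d=1$. We do not need the value of $\lambda$.

**(C)** Let $K$ be smooth on $\mathbb R^m\setminus\{0\}$, homogeneous of degree $-m$, and of mean zero on the unit sphere. Put $T^*g=\sup_t|(K1_{|y|>t})*g|$. Then

$$
\|T^*g\|_p\le C_K\,p^*\|g\|_p
$$

for every finite vector $g$. For odd $k$ we need only the Hilbert transform on the line, that is, $m=1$ and $K(y)=1/y$. The appendix recalls how (C), with this constant, follows from [G, §5.6].

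## 3. Proof for odd $k$

The two lemmas hold for every $k\ge1$. Define

$$
M^t=\frac{(-1)^k}{N}\sum_{n=1}^NR_{Y_n}^tR_{Y_n}.\tag{1}
$$

**Lemma 1.** *For every $P\in\mathcal H_k$ we have $R_P^t=M^tR_P$ on $L^p$.*

*Proof.* In polar coordinates,

$$
R_P^tf(x)=c\int_SP(\omega)\int_t^\infty f(x-r\omega)\,\frac{dr}r\,d\sigma(\omega),\qquad c=\frac{2\,\Gamma(\frac{d+k}2)}{\Gamma(\frac k2)\Gamma(\frac d2)}.\tag{2}
$$

For $f\in L^p$ the integral converges absolutely, by Hölder's inequality. Since $\int_S P\,d\sigma=0$, the symbol of $R_P-R_P^t$ is

$$
c\int_SP(\omega)\int_0^t\big(e^{-2\pi ir\,\omega\cdot\xi}-1\big)\frac{dr}r\,d\sigma(\omega).
$$

By (B), this equals $P(\xi')$ times a number that does not depend on $P$. Hence the symbol of $R_P^t$ is $\mu_t(\xi)(-i)^kP(\xi')$, with $\mu_t$ independent of $P$. The symbol of $M^t$ is therefore

$$
\mu_t(\xi)\,\frac1N\sum_nY_n(\xi')^2=\mu_t(\xi).
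$$

This proves the identity for Schwartz functions, and (A) extends it to $L^p$. ∎

The second lemma is a form of the reverse Hölder inequality of [DR, D]. We include a proof, so that no dimension-free estimate is merely quoted.

**Lemma 2.** *For every finite vector $F$ of functions on $S$,*

$$
\|\Pi F\|_{L^p(\sigma)}\le(p^*)^{k/2}\|F\|_{L^p(\sigma)}.
$$

*Proof.* Treating real and imaginary parts as separate components, we may assume that $F$ is real. Let $p\ge2$, let $Q$ be a finite vector of real elements of $\mathcal H_k$, and let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$.

The function $|Q|^p$ is $C^2$ and homogeneous of degree $kp$. Since $Q$ is harmonic, the chain rule gives $\Delta|Q|^p\le p(p-1)|Q|^{p-2}|\nabla Q|^2$. By Euler's identity, integration by parts and Hölder's inequality,

$$
kp\int|Q|^p\,d\gamma=\int x\cdot\nabla|Q|^p\,d\gamma=\int\Delta|Q|^p\,d\gamma\le p(p-1)\|Q\|_{L^p(\gamma)}^{p-2}\|\nabla Q\|_{L^p(\gamma)}^2 .
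$$

Thus $\|Q\|_{L^p(\gamma)}^2\le\frac{p-1}k\|\nabla Q\|_{L^p(\gamma)}^2$, with equality when $p=2$. The components of $\nabla Q$ are harmonic and homogeneous of degree $k-1$, so we can iterate until we reach the constant vector $\nabla^kQ$:

$$
\|Q\|_{L^p(\gamma)}^2\le\frac{(p-1)^k}{k!}|\nabla^kQ|^2=(p-1)^k\|Q\|_{L^2(\gamma)}^2 .
$$

By homogeneity, $\|Q\|_{L^p(\gamma)}=\big\||x|^k\big\|_{L^p(\gamma)}\|Q\|_{L^p(\sigma)}$, and the first factor increases with $p$. Therefore

$$
\|Q\|_{L^p(\sigma)}\le(p-1)^{k/2}\|Q\|_{L^2(\sigma)}.\tag{3}
$$

Take $Q=\Pi F$ and use $\|\Pi F\|_2\le\|F\|_2\le\|F\|_p$. This proves the lemma for $p\ge2$, with constant $(p-1)^{k/2}$. The case $p<2$ follows because $\Pi$ is self-adjoint and $p'-1=(p-1)^{-1}$. ∎

**Proof of the theorem for odd $k$.** For $\omega\in S$ let

$$
H_\omega^th(x)=\frac12\int_{|r|>t}h(x-r\omega)\frac{dr}r,\qquad H_\omega^*h=\sup_t|H_\omega^th| .
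$$

Every $Q\in\mathcal H_k$ is odd, so (2) gives the rotation formula

$$
R_Q^th=c\int_SQ(\omega)\,H_\omega^th\,d\sigma(\omega).\tag{4}
$$

Applying (C) on each line parallel to $\omega$ gives, for every finite vector $h$,

$$
\|H_\omega^*h\|_p\le Cp^*\|h\|_p,\tag{5}
$$

with $C$ independent of $d$, $p$ and $\omega$.

Let $g$ be a finite vector of $L^p$ functions, and put

$$
G_\omega=\frac1c\sum_nY_n(\omega)\,R_{Y_n}g .
$$

*The outer factor.* Applying (4) to each $R^t_{Y_n}$ in (1) gives

$$
M^tg=(-1)^k\frac{c^2}N\int_SH_\omega^tG_\omega\,d\sigma(\omega).
$$

Take the supremum over $t$ under the integral. By Minkowski's inequality, (5) and Jensen's inequality,

$$
\Big\|\sup_t|M^tg|\Big\|_p\le\frac{c^2}N\int_S\|H_\omega^*G_\omega\|_p\,d\sigma\le\frac{c^2}N\,Cp^*\Big(\int_S\|G_\omega\|_p^p\,d\sigma\Big)^{1/p}.\tag{6}
$$

Here and below, $\sup_t|M^tg|$ denotes the vector $(\sup_t|M^tg_j|)_j$.

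*The inner factor.* Define $G_\omega^\varepsilon$ like $G_\omega$, with $R_{Y_n}^\varepsilon$ in place of $R_{Y_n}$. By (4) again,

$$
G_\omega^\varepsilon(x)=\sum_nY_n(\omega)\int_SY_n(\eta)H_\eta^\varepsilon g(x)\,d\sigma(\eta)=\Pi\big[\eta\mapsto H_\eta^\varepsilon g(x)\big](\omega).
$$

Apply Lemma 2 for each fixed $x$, integrate the $p$-th power in $x$, and use (5):

$$
\Big(\int_S\|G_\omega^\varepsilon\|_p^p\,d\sigma\Big)^{1/p}\le(p^*)^{k/2}\Big(\int_S\|H_\eta^\varepsilon g\|_p^p\,d\sigma\Big)^{1/p}\le C(p^*)^{1+k/2}\|g\|_p .
$$

By (A) we may let $\varepsilon\to0$ on the left. Together with (6), this gives

$$
\Big\|\Big(\sum_j\sup_t|M^tg_j|^2\Big)^{1/2}\Big\|_p\le C^2\,\frac{c^2}N\,(p^*)^{2+k/2}\,\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p .\tag{7}
$$

*The constant.* Let $D=\max(d,k)$. Using $\Gamma(s+\frac12)^2\le s\,\Gamma(s)^2$ a total of $k$ times, we get $c^2\le4D^k/\Gamma(k/2)^2$. Products of $k$ distinct coordinates are harmonic and $N\ge1$, so $N\ge\binom Dk\ge(D/k)^k$. Hence

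$$
\frac{c^2}N\le\frac{4k^k}{\Gamma(k/2)^2}.\tag{8}
$$

Finally, take $g=(R_Pf)_{P\in\mathcal P}$ in (7). By Lemma 1, $\sup_t|M^tR_Pf|=R_P^*f$, and the theorem follows. ∎

This completes the proof of the theorems of [KWZ1]. The next two sections give extensions.

## 4. Even orders

Parity was used only to obtain linear operators $H_\omega^t$ satisfying (4) and (5). We now construct such operators for every $k\ge1$ and $d\ge2$, with the constant in (5) depending only on $k$. This suffices, because $\mathcal H_k=\{0\}$ when $d=1$ and $k\ge2$. The construction is a real counterpart of the complex method of rotations of Iwaniec and Martin [IM].

Given $\omega\in S$, let $\mathbb E_v$ denote the uniform average over unit vectors $v\perp\omega$, and write $\omega_\theta=\omega\cos\theta+v\sin\theta$.

**Lemma 3.** *There is a number $\beta=\beta(d,k)\ge2^{-k}$ such that, for all $Q\in\mathcal H_k$ and $\omega\in S$,*

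$$
\frac1{2\pi}\int_0^{2\pi}\cos(k\theta)\,\mathbb E_vQ(\omega_\theta)\,d\theta=\beta\,Q(\omega).
$$

*Proof.* Average $Q$ over the orthogonal maps that fix $\omega$. The result is a harmonic polynomial. At the point $s\omega+y$, with $y\perp\omega$, it has the form $\sum_{0\le j\le k/2}a_js^{k-2j}|y|^{2j}$, where $a_0=Q(\omega)$. Harmonicity means that

$$
(2j+2)(2j+d-1)\,a_{j+1}=-(k-2j)(k-2j-1)\,a_j .
$$

So $a_j=(-1)^jb_jQ(\omega)$, where $b_0=1$ and the numbers $b_j\ge0$ depend only on $d$ and $k$. Thus

$$
\mathbb E_vQ(\omega_\theta)=Q(\omega)\sum_j(-1)^jb_j\cos^{k-2j}\theta\,\sin^{2j}\theta .
$$

The coefficients of $e^{ik\theta}$ and $e^{-ik\theta}$ in $\cos^{k-2j}\theta\sin^{2j}\theta$ both equal $(-1)^j2^{-k}$. The lemma follows with $\beta=2^{-k}\sum_jb_j$. ∎

Now define

$$
H_\omega^th(x)=\frac1{2\pi\beta}\,\mathbb E_v\int_0^{2\pi}\!\!\int_t^\infty\cos(k\theta)\,h(x-r\omega_\theta)\,\frac{dr}r\,d\theta .
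$$

For fixed $v$, the double integral is the truncated singular integral with kernel $\cos(k\theta)/r^2$, acting on the planes parallel to $\operatorname{span}(\omega,v)$. So (5) follows from (C) with $m=2$, Minkowski's inequality and $\beta\ge2^{-k}$.

To prove (4), let $\omega$ be distributed according to $\sigma$. For fixed $\theta$, the pair $(\omega,\omega_\theta)$ is a uniformly random pair of unit vectors with inner product $\cos\theta$. Its law is therefore symmetric, and

$$
\int_S\mathbb E_v\big[Q(\omega)\,h(x-r\omega_\theta)\big]\,d\sigma(\omega)=\int_S\mathbb E_v\big[Q(\omega_\theta)\big]\,h(x-r\omega)\,d\sigma(\omega).
$$

Integrate this against $(2\pi\beta)^{-1}\cos(k\theta)\,d\theta\,dr/r$ over $0\le\theta\le2\pi$ and $r>t$. The integrals converge absolutely, as in (2). Lemma 3 and (2) then give (4).

The rest of Section 3 applies unchanged, so the theorem holds for all $k$. ∎

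## 5. Two further consequences

**A bound in terms of $f$.** By (4) and Parseval's identity,

$$
\Big(\frac1N\sum_n|R_{Y_n}^\varepsilon f(x)|^2\Big)^{1/2}=\frac c{\sqrt N}\,\big\|\Pi[\eta\mapsto H_\eta^\varepsilon f(x)]\big\|_{L^2(\sigma)} .
$$

By (3) and duality, $\|\Pi\|_{L^p\to L^2}\le\max(1,(p-1)^{-k/2})$. Take $L^p$ norms in $x$, use (5) and (8), and let $\varepsilon\to0$. This recovers the dimension-free bound of [DR]. Combining it with the theorem, we obtain

$$
\Big\|\Big(\frac1N\sum_n|R_{Y_n}^*f|^2\Big)^{1/2}\Big\|_p\le C_k'\,(p^*)^{3+k/2}\max\big(1,(p-1)^{-k/2}\big)\|f\|_p .
$$

This is [KWZ1, Corollary 1.3], with both exponents lowered by one.

**Sums in $\ell^q$.** Let $1<q<\infty$. Then (7) and the theorem hold with $\ell^q$ in place of $\ell^2$, with a constant that also depends on $q$. This recovers the extension in [KK].

Indeed, (C) holds for $\ell^q$ (see the appendix), so only Lemma 2 needs checking. Put $r=\max(p,q,2)$ and $s=\min(p,q,2)$. By (3), duality and $\Pi^2=\Pi$, the scalar operator $\Pi:L^s\to L^r$ has norm at most $B=\big(\frac{r-1}{s-1}\big)^{k/2}$. The inequalities of Jensen and Minkowski give

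$$
\|\Pi F\|_{L^p(\ell^q)}\le\|\Pi F\|_{\ell^q(L^r)}\le B\|F\|_{\ell^q(L^s)}\le B\|F\|_{L^p(\ell^q)},
$$

and $B\le C_{k,q}(p^*)^{k/2}$.

## Appendix. The constant in (C)

This derivation is standard, and a version of it appears in [KWZ1]. Constants may depend on $m$, $K$ and $q$; we use only $m\le2$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R^m$. We use the scalar $L^q$ boundedness of $T^*$ [S, Chapter II] and two textbook theorems.

- *Fefferman–Stein* [G, Theorem 5.6.6]. The operator $\mathcal M$ has norm at most $Cp^*$ on $L^p(\ell^q)$.
- *Benedek–Calderón–Panzone* [G, Theorem 5.6.1]. Let $B_1,B_2$ be Banach spaces. Let $\vec K$ be a kernel with values in the operators from $B_1$ to $B_2$, with mean zero on spheres about the origin, such that $\|\vec K(y)\|\le A|y|^{-m}$ and $\|\nabla\vec K(y)\|\le A|y|^{-m-1}$. If convolution with $\vec K$ has norm at most $A$ from $L^q(B_1)$ to $L^q(B_2)$, then it has norm at most $CAp^*$ from $L^p(B_1)$ to $L^p(B_2)$.

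Choose a smooth radial $\varphi$ that equals $0$ on $\{|y|\le1\}$ and $1$ on $\{|y|\ge2\}$. Put $K_t(y)=K(y)\varphi(y/t)$. For scalar $h$, the functions $T^*h$ and $\sup_t|K_t*h|$ differ by at most $C\mathcal Mh$. The first theorem controls this error.

Let $E$ be a finite set of values of $t$. By the scalar bounds for $T^*$ and $\mathcal M$, the map $(g_j)_j\mapsto(K_t*g_j)_{j,\,t\in E}$ is bounded from $L^q(\ell^q)$ to $L^q(\ell^q(\ell^\infty(E)))$, uniformly in $E$. Each $K_t$ has mean zero on spheres, and

$$
\sup_t|K_t(y)|\le C|y|^{-m},\qquad\sup_t|\nabla K_t(y)|\le C|y|^{-m-1}.
$$

The second theorem therefore gives the bound $Cp^*$, uniformly in $E$. Letting $E$ increase to the positive rationals proves (C), which is the case $q=2$, and its $\ell^q$ version.
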